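\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:simple}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\text{\rm\'et}}

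\title{Abelian varieties over number fields and the integral Tate conjecture: obstructions and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the integral Tate conjecture, for cycles defined over the ground field, fails for abelian varieties over $\Q$, and over every other number field, at every prime $\ell$. A single abelian variety of suitable dimension $g$ violates it in all codimensions from $2$ to $g-1$, with a defect of arbitrarily large exponent. For odd $\ell$ it cannot fail in any other codimension.
The examples are twists of powers of an arbitrary elliptic curve by lattices over the group ring of a cyclic group.
We also find, over suitable number fields, principally polarized abelian varieties with geometric endomorphism ring $\Z$ whose minimal class is not algebraic at $\ell$ over the ground field.
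\end{abstract}

\section{Introduction}
Tate's conjecture predicts that the Galois-invariant classes in the $\ell$-adic cohomology of a smooth projective variety over a number field are $\Q_\ell$-linear combinations of algebraic classes. With $\Z_\ell$-coefficients this is false in general. Abelian varieties are a delicate test case, since their cohomology has no torsion and the classical topological obstructions vanish.
Engel, de Gaay Fortman and Schreieder \cite{EGFS} recently disproved the integral Hodge conjecture for very general principally polarized abelian varieties of dimension at least $4$. Milne \cite{Milne} deduced counterexamples to the integral Tate conjecture over finitely generated fields, and posed the problem of exhibiting an abelian variety over a number field for which it fails. In this article we solve this problem at every prime, for cycles defined over the ground field.

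We first fix some notation. Let $\ell$ be a prime and let $k$ be a field of characteristic zero, with absolute Galois group $\Gamma_k$. For a smooth projective $k$-scheme $X$ put $H^i(X)=H^i_\et(X_{\bar k},\Z_\ell)$. A \emph{Tate class} of codimension $r$ is an element of $H^{2r}(X)(r)^{\Gamma_k}$. We call it \emph{algebraic} if it lies in the image of the cycle map
\[
\CH^r(X)\otimes\Z_\ell\longrightarrow H^{2r}(X)(r)^{\Gamma_k}.
\]
The cokernel of this map is the \emph{defect} $Z^r_\ell(X)$. The integral Tate conjecture for $X$ over $k$ is the statement that the defect is zero.

\subsubsection*{Main contribution}
If $X$ is an abelian variety of dimension $g$ over a number field and $\ell$ is odd, then $Z^r_\ell(X)=0$ for $r\in\{0,1,g\}$, see Lemma~\ref{lem:trivial}. Our main result says that the conjecture can fail in all remaining codimensions at once.

\begin{introA}
Let $E$ be an elliptic curve over a number field $k$, and let $n>1$ be a power of a prime $\ell$. There is a principally polarized abelian variety $X$ over $k$ of some dimension $g\geq 3$, which as an abelian variety becomes isomorphic to $E^g$ over a cyclic extension of $k$, such that $Z^r_\ell(X)$ contains an element of order $n$ for every $2\leq r\leq g-1$.
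\end{introA}

The theorem rests on two independent obstructions, one in codimension two and one for one-cycles. Both are attached to a single place of $k$ at which $X$ has potentially good reduction, and both apply with an arbitrary nonzero abelian variety in the place of $E$, see Theorem~\ref{thm:codim2} and Corollary~\ref{cor:twist}.
The first one gives small examples: for every prime $\ell$ there is an abelian variety of dimension $2\ell$ over $\Q$ with $Z^2_\ell\neq 0$.

The second obstruction depends only on the action of inertia on the Tate module. It produces abelian varieties over $\Q$ on which multiplication by $m$ cannot factor through a product of Jacobians unless $n$ divides $m$. It is also stable under small $p$-adic deformations, which allows us to remove all extra endomorphisms.

\begin{introB}
Let $n>1$ be a power of a prime $\ell$. There are a number field $k$ and a principally polarized abelian variety $(X,\theta)$ over $k$, of some dimension $g$, such that $\End(X_{\bar k})=\Z$ and such that $Z^{g-1}_\ell(X)$ is a finite cyclic group of order divisible by $n$, generated by the minimal class $\theta^{g-1}/(g-1)!$.
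\end{introB}

\subsubsection*{Scope of our result}
Milne's problem also has a stronger reading, which asks for an integral Tate class that stays non-algebraic over every finite extension of the number field. We do not obtain such a class. Both of our obstructions disappear once the abelian variety acquires good reduction at the chosen place, and as far as we know that version of the problem remains open. All the classes that we construct are torsion in the defect, in accordance with the rational Tate conjecture.

\subsubsection*{Comparison with previous results}
The failures over number fields that were known before occur at the prime $2$. Poonen and Stoll \cite{PoonenStoll} found Jacobians over $\Q$ whose principal polarization does not come from a line bundle over $\Q$, and this gives an element of order $2$ in $Z^1_2$. Petrov and Skorobogatov \cite{PS} computed a $2$-torsion differential in the Hochschild--Serre spectral sequence of an abelian variety, which obstructs being a direct factor of a product of Jacobians of curves with a rational point. We are not aware of an earlier abelian variety over a number field with a nonzero defect at an odd prime.

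The link between one-cycles and direct factors of Jacobians is due to Beckmann and de Gaay Fortman \cite{BdGF} and to Voisin \cite{Voisin} over the complex numbers. Scavia and Suzuki \cite{SS} extended it to arbitrary fields and refined the obstruction of \cite{PS}. Corollary~\ref{cor:twist} gives an obstruction at every prime, and it applies to curves with or without rational points. The situation over finite fields is quite different: by a theorem of Schoen \cite{Schoen}, the Tate conjecture for surfaces implies an integral version for one-cycles over the algebraic closure.

\subsubsection*{Comparison with previous methods}
The proof in \cite{EGFS} shows that the unipotent monodromy of a certain degeneration in several parameters cannot be split off from the monodromy of a family of curves. Our argument for one-cycles follows the same principle, but uses a single automorphism of finite order. The lattice to which we apply it is built by gluing, as in the classical constructions of indecomposable integral representations of cyclic groups \cite{HellerReiner}. Twists of powers of an elliptic curve by lattices were used by Howe \cite{Howe} to rule out principal polarizations.

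In codimension two we evaluate a correspondence on the Galois symbol \cite{Somekawa} of two local points. The use of a ramified class together with a transcendental class in degree two is close in spirit to the arguments of Gabber, Benoist--Ottem and Colliot-Th\'el\`ene for products with an elliptic curve, see \cite{BO,CT}.

\subsubsection*{Outline of the paper}
Section~\ref{sec:twists} recalls twisting by lattices and collects some elementary facts on the defect. Section~\ref{sec:codim2} treats codimension two. In Section~\ref{sec:onecycles} we construct a lattice with an automorphism which is not a direct summand of the cohomology of a curve, and derive the obstruction for one-cycles. The two main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives explicit examples.

\tableofcontents

\section{Twists and defects}\label{sec:twists}
Throughout the article $\ell$ is a prime and $n>1$ is a power of $\ell$. We write $T_\ell A$ for the Tate module of an abelian variety $A$, so that $H^1(A)$ is the dual of $T_\ell A$ and $H^1(A^\vee)(1)=T_\ell A$. Galois cohomology is continuous cohomology.

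Let $L/k$ be a finite Galois extension with group $G$, and let $\Lambda$ be a $G$-lattice, that is, a $\Z[G]$-module which is free of finite rank over $\Z$. For an abelian variety $B$ over $k$ there is an abelian variety $\Lambda\otimes B$ over $k$ whose group of geometric points is $\Lambda\otimes_\Z B(\bar k)$, with the diagonal Galois action, see \cite{MRS}. It satisfies
\begin{equation}\label{eq:twist}
(\Lambda\otimes B)_L\simeq B_L^{\operatorname{rank}\Lambda},\qquad
T_\ell(\Lambda\otimes B)=\Lambda\otimes T_\ell B,\qquad
H^1(\Lambda^\vee\otimes B)=\Lambda\otimes H^1(B).
\end{equation}
The next lemma supplies the extensions by which we twist.

\begin{lem}\label{lem:place}
Let $B$ be an abelian variety over a number field $k$ and let $d$ be a power of $\ell$. There are a place $v$ of $k$ and a cyclic extension $L/k$ of degree $d$ such that:
\begin{enumerate}[(i)]
\item $k_v=\Q_p$ for a prime $p\neq\ell$;
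\item $B$ has good reduction at $v$, and all points of $B[n]$ are defined over $k_v$;
\item $L/k$ is totally ramified at $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Infinitely many primes $p$ split completely in the number field $k(B[n],\mu_d)$. Choose such a $p\neq \ell$ so that $B$ has good reduction at a place $v$ above $p$. Then (i) and (ii) hold, and $p\equiv 1 \bmod d$. Let $L_0$ be the subfield of $\Q(\mu_p)$ of degree $d$. It is totally ramified at $p$. Since $k_v=\Q_p$, the field $L=kL_0$ has degree $d$ over $k$ and satisfies (iii).
\end{proof}

\begin{lem}\label{lem:product}
Let $X$ and $W$ be abelian varieties over $k$. Suppose that $W$ carries cycles $a$ of codimension $j$ and $b$ of dimension $j$ with $\deg(a\cdot b)=1$. Then $Z^r_\ell(X)$ is a direct summand of $Z^{r+j}_\ell(X\times W)$. This applies to every $W$ if $j=0$, and to every $0\leq j\leq\dim W$ if $W$ is a product of elliptic curves.
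\end{lem}
\begin{proof}
The maps $\gamma\mapsto \pr_X^*\gamma\cup\pr_W^*[a]$ and $\eta\mapsto\pr_{X*}(\eta\cup\pr_W^*[b])$ preserve Tate classes and algebraic classes, and the second is a left inverse of the first. For the last statement take $a=W$ and $b=\{0\}$, respectively two complementary products of factors.
\end{proof}

\begin{lem}\label{lem:trivial}
Let $X$ be an abelian variety of dimension $g$ over a number field $k$. Then $Z^0_\ell(X)=Z^g_\ell(X)=0$ and $2Z^1_\ell(X)=0$.
\end{lem}
\begin{proof}
In codimensions $0$ and $g$ use the classes of $X$ and of the origin. By the Kummer sequence, $\mathrm{NS}(X_{\bar k})\otimes\Z_\ell$ is saturated in $H^2(X)(1)$. Hence, by Faltings' theorem \cite{Faltings}, the Tate classes of codimension one form the group $\mathrm{NS}(X_{\bar k})^{\Gamma_k}\otimes\Z_\ell$. An invariant N\'eron--Severi class is a symmetric homomorphism $\lambda\colon X\to X^\vee$ over $k$, and the pullback of the Poincar\'e bundle along $(\id,\lambda)$ has class $2\lambda$.
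\end{proof}

\section{Cycles of codimension two}\label{sec:codim2}
In Subsection~\ref{ssec:symbol} we give a necessary condition for a Tate class on a product of four abelian varieties over a local field to be algebraic. In Subsection~\ref{ssec:contraction} we write down a class that violates it.

\subsection{The local obstruction}\label{ssec:symbol}
Let $K$ be a finite extension of $\Q_p$, where $p\neq\ell$, with ring of integers $\OO_K$ and residue field $\kappa$. For an abelian variety $A$ over $K$, let $\delta\colon A(K)\to H^1(K,T_\ell A)$ be the Kummer map.

Let $A_1,A_2,Y_1,Y_2$ be abelian varieties over $K$ and put
\[
Y=Y_1\times Y_2,\qquad X=A_1\times A_2\times Y,\qquad M=H^1(Y_1)\otimes H^1(Y_2)(2).
\]
A Tate class in the K\"unneth component $H^1(A_1)\otimes H^1(A_2)\otimes M$ of $H^4(X)(2)$ is the same thing as a $\Gamma_K$-equivariant homomorphism
\[
\xi\colon T_\ell A_1\otimes T_\ell A_2\longrightarrow M.
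\]

\begin{prop}\label{prop:symbol}
Assume that $Y_1$ and $Y_2$ have good reduction. If $\xi$ is algebraic, then
\[
\xi_*\bigl(\delta(x_1)\cup\delta(x_2)\bigr)=0 \quad\text{in } H^2(K,M)
\]
for all $x_1\in A_1(K)$ and $x_2\in A_2(K)$.
\end{prop}
\begin{proof}
We work in the derived categories of constructible $\Z_\ell$-complexes on $\operatorname{Spec}K$ and $\operatorname{Spec}\OO_K$. For a smooth projective $f\colon V\to\operatorname{Spec}K$ put $C(V)=Rf_*\Z_\ell$, so that $H^i_\et(V,\Z_\ell(j))=H^i(K,C(V)(j))$. Cycles on $V$ have classes in these groups, compatibly with pullback, see \cite[Section~3]{Jannsen}.

For an abelian variety $A$, the origin gives a decomposition $C(A)=\Z_\ell\oplus C^+(A)$, where $C^+(A)$ has cohomology in degrees $\geq1$. The truncation map $H^1(A)[-1]\to C^+(A)$ corresponds to the element of $H^1_\et(A,T_\ell A)$ which is trivial at the origin and is geometrically the identity of $T_\ell A$. Up to sign this is the class of the tower of covers $[\ell^m]\colon A\to A$. Hence, for $x\in A(K)$, the composite
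\begin{equation}\label{eq:kummer}
H^1(A)[-1]\longrightarrow C^+(A)\xrightarrow{\ x^*\ }\Z_\ell
\end{equation}
is $\pm\delta(x)$.

Let $z\in\CH^2(X)\otimes\Z_\ell$ have geometric class $\xi$. For $i=1,\ldots,4$ let $o_i\colon X\to X$ replace the $i$-th coordinate by $0$. The operator $\prod_i(1-o_i^*)$ fixes $\xi$, so after applying it to $z$ we may assume that the class of $z$ lies in the direct summand
\[
H^4\bigl(K,\,C^+(A_1)\otimes C^+(A_2)\otimes\cK\bigr),\qquad\text{where } \cK=C^+(Y_1)\otimes C^+(Y_2)(2).
\]
The complex $C^+(A_1)\otimes C^+(A_2)\otimes\cK$ has cohomology in degrees $\geq4$. Therefore this summand equals $(H^1(A_1)\otimes H^1(A_2)\otimes M)^{\Gamma_K}$, and the class of $z$ is the image of $\xi$ under the tensor product of the four truncation maps.

Put $\cK'=\tau_{\geq3}\cK$. As $\tau_{\leq2}\cK=M[-2]$, there is an exact sequence
\begin{equation}\label{eq:exact}
H^3(K,\cK')\longrightarrow H^2(K,M)\xrightarrow{\ \iota\ } H^4(K,\cK)\longrightarrow H^4(K,\cK').
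\end{equation}
Its first term is contained in $H^3(Y)(2)^{\Gamma_K}$. This group is zero, because $H^3(Y)(2)$ is torsion-free and pure of weight $-1$. So $\iota$ is injective. Let $z'$ be the pullback of $z$ along $Y\to X$, $y\mapsto(x_1,x_2,y)$. By \eqref{eq:kummer} its class is
\[
[z']=\pm\,\iota\,\xi_*\bigl(\delta(x_1)\cup\delta(x_2)\bigr).
\]
In particular $[z']$ maps to zero in $H^4(K,\cK')$. It remains to deduce that $[z']=0$.

The $Y_i$ extend to abelian schemes over $\OO_K$. Thus $\cK$ extends to a complex on $\operatorname{Spec}\OO_K$, with lisse cohomology sheaves $\cH^j$. Taking the closure of $z'$, and its relative cycle class \cite[Cycle, 2.3]{SGA45}, we see that $[z']$ comes from $H^4(\OO_K,\cK)$. It therefore suffices to show that both maps in
\[
H^4(\OO_K,\cK)\longrightarrow H^4(\OO_K,\cK')\longrightarrow H^4(K,\cK')
\]
are injective. The first one is injective because $H^2(\OO_K,M)=H^2(\kappa,M)=0$. For the second one, consider the exact sequences
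\[
0\longrightarrow H^1(S,\cH^3)\longrightarrow H^4(S,\cK')\longrightarrow H^0(S,\cH^4)
\]
for $S=\OO_K$ and $S=K$. Restriction from $\OO_K$ to $K$ is injective on the left term, where it is an inflation map, and bijective on the right term. So it is injective on the middle term.
\end{proof}

\subsection{The contraction class}\label{ssec:contraction}
Let $B$ be a nonzero abelian variety over a number field $k$, and put $T=T_\ell B$. Let $L/k$ be cyclic of degree $n$, with group $G=\langle\sigma\rangle$. Put $\nu=\sum_{j=0}^{n-1}\sigma^j$ and
\[
\Lambda_1=\Z[G]/\Z\nu,\qquad \Lambda_2=\ker(\Z[G]\to\Z).
\]
The bilinear form on $\Z[G]$ for which $G$ is an orthonormal basis induces a perfect $G$-invariant pairing $\langle\ ,\ \rangle\colon\Lambda_1\times\Lambda_2\to\Z$.

\begin{df}\label{def:xi}
Put $A_i=\Lambda_i\otimes B$ and $X=A_1\times A_2\times B^\vee\times B^\vee$. This is an abelian variety over $k$ of dimension $2n\dim B$. The \emph{contraction class} is the Tate class $\xi$ of codimension two on $X$ given by
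\[
(\Lambda_1\otimes T)\otimes(\Lambda_2\otimes T)\longrightarrow T\otimes T,\qquad
(\lambda_1\otimes t_1)\otimes(\lambda_2\otimes t_2)\longmapsto\langle\lambda_1,\lambda_2\rangle\, t_1\otimes t_2 .
\]
\end{df}

\begin{thm}\label{thm:codim2}
Suppose that there is a place $v$ of $k$ satisfying (i)--(iii) of Lemma~\ref{lem:place}. Then the contraction class has order exactly $n$ in $Z^2_\ell(X)$.
\end{thm}
\begin{proof}
A choice of dual bases of $\Lambda_1$ and $\Lambda_2$ identifies both $A_1$ and $A_2$ with $B^{n-1}$ over $L$. Let $P_{ij}$ be the class of the Poincar\'e bundle on the product of the $j$-th factor of $A_i$ with the $i$-th copy of $B^\vee$. Then $\xi=\pm\sum_jP_{1j}\cup P_{2j}$, so $\xi$ is algebraic over $L$. Pushing forward along $X_L\to X$ shows that $n\xi$ is algebraic over $k$.

Conversely, suppose that $m\xi$ is algebraic for some integer $m$. Put $K=k_v$ and $M=T\otimes T$, and consider the elements
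\[
w_1=\sum_{j=0}^{n-1}j\sigma^j\in\Lambda_1,\qquad w_2=\nu-n\in\Lambda_2.
\]
They satisfy
\begin{equation}\label{eq:w}
(\sigma-1)w_1=n\cdot 1,\qquad (\sigma-1)w_2=-n(\sigma-1),\qquad\langle w_1,\sigma-1\rangle=1.
\end{equation}
Let $t_1,t_2\in T$. By \eqref{eq:w}, the image of $w_i$ in $\Lambda_i/n\Lambda_i$ is $G$-invariant, and by assumption $\Gamma_K$ acts trivially on $T/nT$. So the image $x_i$ of $w_i\otimes t_i$ in $T_\ell A_i/n=A_i[n]$ is a $K$-rational point. Its Kummer class is represented by the cocycle
\[
\tau\longmapsto \tfrac1n(\tau-1)(w_i\otimes t_i).
\]
In other words $\delta(x_i)=\partial x_i$, where $\partial$ denotes the connecting homomorphism for multiplication by $n$. It follows that
\[
\xi_*\bigl(\delta(x_1)\cup\delta(x_2)\bigr)=\partial\eta,\qquad\text{where }\eta=\xi_*\bigl(x_1\cup\delta(x_2)\bigr)\in H^1(K,M/nM).
\]
By Proposition~\ref{prop:symbol} we have $\partial(m\eta)=0$. Hence $m\eta$ lifts to a class $\tilde\eta\in H^1(K,M)$.

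The inertia group $I\subset\Gamma_K$ acts trivially on $M$, so $\eta$ and $\tilde\eta$ restrict to homomorphisms on $I$. Since $L/k$ is totally ramified at $v$, some $\tau\in I$ maps to $\sigma$, and \eqref{eq:w} gives
\[
\eta(\tau)=-t_1\otimes t_2 \bmod nM.
\]
On the other hand, the restriction of $\tilde\eta$ to $I$ factors through the quotient $\Z_\ell(1)$ of $I$, and is equivariant for the arithmetic Frobenius $F$. Its values therefore lie in the saturated submodule
\[
S=\{s\in M: Fs=ps\}.
\]
As $t_1$ and $t_2$ were arbitrary, we obtain $mM\subseteq S+nM$.

If $S$ were equal to $M=T\otimes T$, then $F$ would act on $T$ as a scalar with square $p$. This is impossible, because $T\neq0$ and the trace of $F$ on $T$ is an integer. So $M/S$ is a nonzero free $\Z_\ell$-module, and $n$ divides $m$.
\end{proof}

\begin{remark}
The truncation argument in the proof of Proposition~\ref{prop:symbol} also works over $k$, and lifts $\xi$ to the continuous \'etale cohomology group $H^4_\et(X,\Z_\ell(2))$. So no differential of the Hochschild--Serre spectral sequence of $X$ accounts for Theorem~\ref{thm:codim2}.
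\end{remark}

\section{One-cycles}\label{sec:onecycles}
A curve on $X$ yields a map $H^1(X)\to H^1(X)^\vee(-1)$ that factors through the cohomology of the curve. In Subsection~\ref{ssec:aut} we find a constraint on how an automorphism of finite order can act on the cohomology of a curve, and in Subsection~\ref{ssec:lattice} we construct a lattice that is incompatible with it. Subsection~\ref{ssec:inertia} transfers this to the action of inertia.

\subsection{Automorphisms of curves}\label{ssec:aut}

\begin{lem}\label{lem:twogen}
Let $D$ be a smooth projective curve over an algebraically closed field of characteristic different from $\ell$. Let $G$ be a finite cyclic group acting faithfully on $D$ and transitively on its connected components. Put $H=H^1_\et(D,\Z_\ell)$ and $N_G=\sum_{\tau\in G}\tau$. Then the $\Z_\ell$-module $H^G/N_GH$ is generated by two elements.
\end{lem}
\begin{proof}
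The module $H$ is induced from the stabilizer of a component. Since $G$ is abelian, this stabilizer acts faithfully on that component. By Shapiro's lemma we may therefore assume that $D$ is connected. Let $\pi\colon D\to D'=D/G$ be the quotient, and put $H'=H^1_\et(D',\Z_\ell)$. The map $\pi^*\colon H'\to H$ is injective, its image has finite index in $H^G$, and $N_G=\pi^*\pi_*$. We have
\[
N_GH=\pi^*\pi_*H\subseteq\pi^*H'\subseteq H^G,
\]
and we show that both successive quotients are cyclic.

The quotient $H^G/\pi^*H'$ is the torsion subgroup of the cokernel of $\pi^*$. This is isomorphic to the kernel of $H^1_\et(D',\Q_\ell/\Z_\ell)\to H^1_\et(D,\Q_\ell/\Z_\ell)$. A character of $\pi_1(D')$ that is trivial on $\pi_1(D)$ factors through $G$, so this kernel is cyclic. The other quotient is isomorphic to the cokernel of $\pi_*$. Under Poincar\'e duality $\pi_*$ is the transpose of $\pi^*$. Its cokernel is thus dual to the torsion subgroup just considered, and is cyclic as well.
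\end{proof}

\subsection{A rigid lattice}\label{ssec:lattice}
Put $d_i=n^{i+2}/\ell$ for $i=0,\ldots,4$. For $i=1,\ldots,4$ put
\[
f_i(t)=\frac{t^{d_i}-1}{t^{d_{i-1}}-1},\qquad R_i=\Z[t]/(f_i).
\]
The polynomials $t-1,f_1,\ldots,f_4$ have no common roots in pairs, and every root of $f_i$ is a root of unity whose order is divisible by $n^2$. Since $f_i(1)=n$, evaluation at $t=1$ defines a surjection $\varepsilon_i\colon R_i\to\Z/n\Z$. Let $u_1,u_2,u_3$ be the standard basis of $\Z^3$ and put $u_4=u_1+u_2+u_3$.

\begin{df}\label{def:lattice}
Put
\[
\Lambda=\Bigl\{(x,y_1,\ldots,y_4)\in\Z^3\oplus R_1\oplus\cdots\oplus R_4\ :\ x\equiv\sum_{i=1}^4\varepsilon_i(y_i)u_i \bmod n\Bigr\}.
\]
Let $\sigma$ act on $\Lambda$ by the identity on $\Z^3$ and by multiplication by $t$ on each $R_i$. Then $\Lambda$ is a lattice of rank $3+d_4-d_0$ for the cyclic group of order $d_4$. We put $\Lambda_\ell=\Lambda\otimes\Z_\ell$.
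\end{df}

Write $\Lambda\otimes\Q_\ell=V_0\oplus V_1\oplus\cdots\oplus V_4$, with $V_0=\Q_\ell^3$ and $V_i=R_i\otimes\Q_\ell$, and let $\pr_0$ be the projection to $V_0$. The definition gives
\begin{equation}\label{eq:lattice}
\pr_0(\Lambda_\ell)=\Z_\ell^3,\qquad
\Lambda_\ell\cap V_0=n\Z_\ell^3,\qquad
\pr_0\bigl(\Lambda_\ell\cap(V_0\oplus V_i)\bigr)=\Z_\ell u_i+n\Z_\ell^3 .
\end{equation}
Every $\Z_\ell[\sigma]$-linear endomorphism $\varphi$ of $\Lambda_\ell$ preserves each $V_i$. By \eqref{eq:lattice} its restriction to $V_0$ is a matrix $\varphi_0\in\mathrm{Mat}_3(\Z_\ell)$.

\begin{lem}\label{lem:scalar}
For every such $\varphi$, the matrix $\varphi_0$ is congruent to a scalar modulo $n$.
\end{lem}
\begin{proof}
By \eqref{eq:lattice} there are $c_i\in\Z_\ell$ with $\varphi_0u_i\equiv c_iu_i \bmod n$ for $i=1,\ldots,4$. The relation $u_4=u_1+u_2+u_3$ forces $c_1\equiv c_2\equiv c_3\equiv c_4 \bmod n$.
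\end{proof}

\begin{prop}\label{prop:nofactor}
Let $D$ be a smooth projective curve, not necessarily connected, over an algebraically closed field of characteristic different from $\ell$. Let $\sigma$ act on $H=H^1_\et(D,\Z_\ell)$ through an automorphism of $D$ of finite order. If $\alpha\colon\Lambda_\ell\to H$ and $\beta\colon H\to\Lambda_\ell$ are $\Z_\ell[\sigma]$-linear, then $\varphi=\beta\alpha$ satisfies $\varphi_0\equiv0\bmod n$.
\end{prop}
\begin{proof}
Decomposing $D$ into orbits of connected components writes $\varphi$ as a sum, so we may assume that there is only one orbit. Let $G$ be the group generated by the given automorphism of $D$, and let $N$ be its order. Then $\sigma^N$ acts trivially on $\beta(H)$.

Suppose first that $n^2$ does not divide $N$. Then $\sigma^N$ has no nonzero fixed vector in $V_1\oplus\cdots\oplus V_4$. Hence $\beta(H)\subseteq\Lambda_\ell\cap V_0=n\Z_\ell^3$, and
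\[
\varphi_0(\Z_\ell^3)=\pr_0\bigl(\varphi(\Lambda_\ell)\bigr)\subseteq n\Z_\ell^3 .
\]

Suppose now that $n^2$ divides $N$. For $h\in H$ the element $\beta(N_Gh)=\sum_{j=0}^{N-1}\sigma^j\beta(h)$ is fixed by $\sigma$, so it is equal to its projection to $V_0$. Thus
\[
\beta(N_Gh)=N\pr_0(\beta(h))\in n^2\Z_\ell^3 .
\]
The map $\alpha$ sends $n\Z_\ell^3=\Lambda_\ell\cap V_0$ into $H^G$, and $\beta$ sends $H^G$ back into $n\Z_\ell^3$. So the map $n\Z_\ell^3\to n\Z_\ell^3/n^2\Z_\ell^3$ induced by $\varphi_0$ factors through $H^G/N_GH$. By Lemma~\ref{lem:twogen}, its image is generated by two elements. By Lemma~\ref{lem:scalar} we have $\varphi_0\equiv c\bmod n$ for a scalar $c$, and the same image is isomorphic to the direct sum of three copies of $c\cdot(\Z/n\Z)$. Therefore $c\equiv0\bmod n$.
\end{proof}

\subsection{The action of inertia}\label{ssec:inertia}

\begin{lem}\label{lem:semistable}
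Let $K$ be a finite extension of $\Q_p$, where $p\neq\ell$, with residue field $\kappa$ and inertia group $I$. Let $P$ be a free $\Z_\ell$-module of finite rank on which an open subgroup of $I$ acts trivially. Let $C$ be a smooth projective curve over $K$, not necessarily connected, and let $\alpha\colon P\to H^1(C)$ and $\beta\colon H^1(C)\to P$ be $I$-equivariant. Then there is a smooth projective curve $D$ over $\bar\kappa$, on which $I$ acts through a finite group of $\bar\kappa$-automorphisms, such that $\beta\alpha$ factors $I$-equivariantly through $H^1_\et(D,\Z_\ell)$.
\end{lem}
\begin{proof}
We may discard the components of genus zero. By the semistable reduction theorem \cite{DM}, there is a finite Galois extension $K'$ of the maximal unramified extension of $K$ over which $C$ is a disjoint union of geometrically connected curves, each with a rational point and with semistable reduction. We may assume that $I'=\Gamma_{K'}$ acts trivially on $P$. The minimal regular model of $C_{K'}$ is unique. Hence the finite group $I/I'$ acts by $\bar\kappa$-automorphisms on its special fiber $C_s$, and on the normalization $D$ of $C_s$.

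We use the following facts, see \cite[Expos\'e IX, Sections 2 and 12]{SGA7}. Specialization identifies $H^1_\et(C_s,\Z_\ell)$ equivariantly with $W_1=H^1(C)^{I'}$. The pullback $W_1\to H^1_\et(D,\Z_\ell)$ is surjective, and its kernel $W_0$ is the orthogonal complement of $W_1$ for the cup product on $H^1(C)$.

The image of $\alpha$ is contained in $W_1$. Since $I$ preserves the cup product, $W_1$ is the orthogonal complement of $\sum_{\tau\in I'}(\tau-1)H^1(C)$, and so $W_0$ is the saturation of this sum. The map $\beta$ vanishes on the sum, hence on $W_0$. So $\beta\alpha$ factors through $W_1/W_0=H^1_\et(D,\Z_\ell)$.
\end{proof}

\begin{df}\label{def:type}
An abelian variety $X$ over a finite extension of $\Q_p$, where $p\neq\ell$, is \emph{of type $\Lambda$} if the inertia group acts on $H^1(X)$ through a finite quotient, and contains an element $\sigma$ such that $\Lambda_\ell$ is a direct summand of the $\Z_\ell[\sigma]$-module $H^1(X)$. An abelian variety over a number field is of type $\Lambda$ if it becomes so over the completion at some finite place not dividing $\ell$.
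\end{df}

We call a Tate class $\omega$ of codimension one on an abelian variety $X$ \emph{unimodular} if it is a perfect alternating form on $T_\ell X$. Examples are the class of a principal polarization, and the class of the Poincar\'e bundle on $A\times A^\vee$. Put $g=\dim X$. After trivializing $\Z_\ell(1)$ we can write $\omega=\sum_{i=1}^ga_i\cup b_i$ for a basis $a_1,b_1,\ldots,a_g,b_g$ of $H^1(X)$. Then
\begin{equation}\label{eq:minimal}
c_\omega=\frac{\omega^{g-1}}{(g-1)!}=\sum_{i=1}^g\prod_{j\neq i}(a_j\cup b_j)
\end{equation}
is an integral Tate class, and it is primitive. By Lemma~\ref{lem:trivial}, it has finite order in $Z^{g-1}_\ell(X)$.

\begin{thm}\label{thm:onecycles}
Let $X$ be an abelian variety of dimension $g$ and of type $\Lambda$ over a number field $k$.
\begin{enumerate}[(i)]
\item Let $m$ be an integer. If multiplication by $m$ on $H^1(X)$ factors $\Gamma_k$-equivariantly through $H^1(C)$ for a smooth projective curve $C$ over $k$, not necessarily connected, then $n$ divides $m$.
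\item If $\omega$ is a unimodular Tate class on $X$, then the order of $c_\omega$ in $Z^{g-1}_\ell(X)$ is divisible by $n$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), work at a place where $X$ is of type $\Lambda$. By Lemma~\ref{lem:semistable}, multiplication by $m$ factors $\sigma$-equivariantly through $H^1_\et(D,\Z_\ell)$ for a curve $D$ on which $\sigma$ acts with finite order. Composing with the inclusion of $\Lambda_\ell$ and with a projection onto it, we get the same statement for multiplication by $m$ on $\Lambda_\ell$. Proposition~\ref{prop:nofactor} now gives $m\equiv0\bmod n$.

For (ii), attach to a Tate class $\gamma$ of codimension $g-1$ the equivariant map
\[
b_\gamma\colon H^1(X)\to H^1(X)^\vee(-1),\qquad b_\gamma(a)(a')=\int_X\gamma\cup a\cup a'.
\]
If $\gamma$ is the class of an integral curve on $X$ with normalization $f\colon C\to X$, then $b_\gamma(a)(a')=\int_Cf^*a\cup f^*a'$, and so $b_\gamma$ factors equivariantly through $H^1(C)$. Taking disjoint unions, we see that $b_\gamma$ factors through the cohomology of a curve whenever $\gamma$ is algebraic. By \eqref{eq:minimal}, the map $b_{c_\omega}$ is an isomorphism. If $mc_\omega$ is algebraic, then (i) applies to $m\cdot\id=b_{c_\omega}^{-1}\circ b_{mc_\omega}$.
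\end{proof}

\begin{cor}\label{cor:twist}
Let $B$ be a nonzero abelian variety over a number field $k$. Let $L/k$ be a cyclic extension of degree $d_4=n^6/\ell$, totally ramified at a place $v\nmid\ell$ of good reduction for $B$. Let a generator of $\Gal(L/k)$ act on $\Lambda$ as $\sigma$, and put $A=\Lambda^\vee\otimes B$. Then:
\begin{enumerate}[(i)]
\item if $[m]\colon A\to A$ factors over $k$ through a product of Jacobians of smooth projective curves over $k$, then $n$ divides $m$;
\item the defect for one-cycles on $A\times A^\vee$ contains an element of order $n$.
\end{enumerate}
\end{cor}
\begin{proof}
The inertia group at $v$ acts trivially on $H^1(B)$ and surjects onto $\Gal(L/k)$. By \eqref{eq:twist}, both $A$ and $A\times A^\vee$ are of type $\Lambda$. The Galois module $H^1$ of a product of Jacobians is isomorphic to that of the disjoint union of the curves. So the two statements follow from the two parts of Theorem~\ref{thm:onecycles}, where we take for $\omega$ the class of the Poincar\'e bundle.
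\end{proof}

\section{Failure of the integral Tate conjecture}\label{sec:main}
In this section we combine the two obstructions, and then deform the resulting example in moduli.

\begin{thm}\label{thm:main}
Let $E$ be an elliptic curve over a number field $k$, and let $n>1$ be a power of a prime $\ell$. There is a principally polarized abelian variety $X$ over $k$ of some dimension $g\geq3$, which as an abelian variety becomes isomorphic to $E^g$ over a cyclic extension of $k$, such that $Z^r_\ell(X)$ contains an element of order $n$ for every $2\leq r\leq g-1$.
\end{thm}
\begin{proof}
Choose $v$ and $L$ by Lemma~\ref{lem:place}, with $B=E$ and $d=d_4$. Let $X'$ be the abelian variety of Definition~\ref{def:xi} for the subextension of $L/k$ of degree $n$, and let $A=\Lambda^\vee\otimes E$. By Zarhin's trick \cite{Zarhin}, the abelian variety
\begin{equation}\label{eq:X0}
X_0=\bigl((X'\times A)\times(X'\times A)^\vee\bigr)^4
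\end{equation}
has a principal polarization over $k$. Over $L$ it is isomorphic to $E^{g_0}$, where $g_0=\dim X_0$, and it is of type $\Lambda$ at $v$. By Theorem~\ref{thm:codim2} and Lemma~\ref{lem:product}, the group $Z^2_\ell(X_0)$ has an element of order $n$. By Theorem~\ref{thm:onecycles}, so does $Z^{g_0-1}_\ell(X_0)$.

Put $X=X_0\times E^{g_0}$, so that $g=2g_0$. By Lemma~\ref{lem:product}, the group $Z^r_\ell(X)$ has an element of order $n$ for $2\leq r\leq g_0+2$ and for $g_0-1\leq r\leq 2g_0-1$.
\end{proof}

\begin{thm}\label{thm:simple}
Let $n>1$ be a power of a prime $\ell$. There are a number field $k$ and a principally polarized abelian variety $(X,\theta)$ over $k$, of some dimension $g$, such that $\End(X_{\bar k})=\Z$ and such that $Z^{g-1}_\ell(X)$ is a finite cyclic group of order divisible by $n$, generated by the minimal class $\theta^{g-1}/(g-1)!$.
\end{thm}

The proof uses the following three known results.
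\begin{enumerate}[(a)]
\item (Maranda, see \cite[Theorem 30.14]{CR}.) Let $G$ be a finite group and let $N$ be a power of $\ell$ that does not divide $|G|$. Two $\Z_\ell[G]$-lattices that are isomorphic modulo $N$ are isomorphic.
\item (\cite[Section 10.6]{Serre}.) The Frattini subgroup $\Phi$ of a compact $\ell$-adic Lie group $\Pi$ is open. A closed subgroup of $\Pi$ that surjects onto $\Pi/\Phi$ is equal to $\Pi$.
\item (Hilbert irreducibility with approximation, see \cite{Ekedahl}.) Let $V$ be a dense open subset of an affine space over $\Q$, and let $\Delta$ be an open normal subgroup of $\pi_1(V)$. The points of $V(\Q)$ whose decomposition group surjects onto $\pi_1(V)/\Delta$ are dense in $V(\Q_p)$ for every prime $p$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $X_0$ be the principally polarized abelian variety \eqref{eq:X0}, constructed over $\Q$, and let $g$ be its dimension. It is of type $\Lambda$ at a prime $p\neq\ell$, it has potentially good reduction there, and the inertia group $I$ at $p$ acts on $H^1(X_0)$ through a group of order dividing $d_4$. Put $N=\ell d_4$.

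Let $U$ be the fine moduli space over $\Q$ of principally polarized abelian varieties $X$ of dimension $g$ with a symplectic isomorphism $X[N]\simeq X_0[N]$. It is a twist of the Siegel modular variety of level $N$, and is smooth and geometrically connected. The image $\Pi$ of $\pi_1(U)$ in the automorphism group of the $\ell$-adic Tate module is open in $\mathrm{GSp}_{2g}(\Z_\ell)$, since it contains the principal congruence subgroup of level $N$ of $\mathrm{Sp}_{2g}(\Z_\ell)$ and its multiplier is the cyclotomic character. Write $X_u$ for the abelian variety at a point $u$, and let $u_0\in U(\Q)$ be the point given by $X_0$.

We first show that $X_u$ is of type $\Lambda$ for all $u$ in a neighborhood $\Omega$ of $u_0$ in $U(\Q_p)$. Let $K'/\Q_p$ be a finite extension over which $X_0$ has good reduction and $X_0[N]$ is constant. Then $U_{K'}$ is the generic fiber of the Siegel moduli scheme of level $N$ over $\OO_{K'}$. The integral points of this scheme form an open subset of $U(K')$ which contains $u_0$. Let $\Omega$ be its intersection with $U(\Q_p)$. For $u\in\Omega$ the abelian variety $X_u$ has potentially good reduction, so $I$ acts on $H^1(X_u)$ with finite image. As $N\geq3$, a finite subgroup of $\mathrm{GL}_{2g}(\Z_\ell)$ injects into $\mathrm{GL}_{2g}(\Z/N\Z)$. The $I$-modules $H^1(X_u)$ and $H^1(X_0)$ are isomorphic modulo $N$, so $I$ acts on them through the same finite quotient. By (a) they are isomorphic, and so $X_u$ is of type $\Lambda$.

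Next we choose a suitable point over a number field. There are a dense open subset $U'\subseteq U$ and a finite \'etale morphism $\pi\colon U'\to V$ onto a dense open subset of an affine space over $\Q$. Since $\Omega$ is Zariski dense, $\Omega'=\Omega\cap U'(\Q_p)$ is non-empty, and $\pi(\Omega')$ is open in $V(\Q_p)$. The group $\pi_1(U')$ is open in $\pi_1(V)$ and surjects onto $\Pi$. Let $\Delta$ be an open normal subgroup of $\pi_1(V)$ contained in the preimage in $\pi_1(U')$ of the Frattini subgroup of $\Pi$. By (c) there is a point $s\in V(\Q)\cap\pi(\Omega')$ whose decomposition group surjects onto $\pi_1(V)/\Delta$. Then $\pi^{-1}(s)$ is a single closed point $u$. Let $k$ be its residue field and put $X=X_u$, with its principal polarization $\theta$. The group $\Gamma_k$ surjects onto $\pi_1(U')/\Delta$, and hence onto $\Pi$ by (b). A point of $\Omega'$ above $s$ gives a place of $k$ with completion $\Q_p$, at which $X$ is of type $\Lambda$.

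Every open subgroup of $\Pi$ has commutant $\Z_\ell$, so $\End(X_{\bar k})=\Z$. The invariants of $\Pi$ in $H^{2g-2}(X)(g-1)$ have rank one, so they are generated by the primitive class $c_\theta$. The result now follows from Theorem~\ref{thm:onecycles}.
\end{proof}

\section{Examples}\label{sec:examples}
The hypotheses of Theorem~\ref{thm:codim2} and Corollary~\ref{cor:twist} are easy to check, as the following examples illustrate.

\begin{example}
Let $E$ be the Fermat cubic $x^3+y^3+z^3=0$ over $\Q$, with origin $(1:-1:0)$. Its $3$-torsion points are its flexes, which are defined over $\Q(\mu_3)\subset\Q_7$, and it has good reduction at $7$. The cubic subfield $L$ of $\Q(\mu_7)$ is totally ramified at $7$. Let $R$ be the Weil restriction of $E_L$ to $\Q$. By Theorem~\ref{thm:codim2}, the abelian sixfold
\[
X=(R/E)\times\ker(\mathrm{tr}\colon R\to E)\times E\times E
\]
over $\Q$ has an element of order $3$ in $Z^2_3(X)$.
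\end{example}

\begin{example}
Let $E\colon y^2=x^3-x$ and $E'\colon y^2=x^3-25x$. We apply Theorem~\ref{thm:codim2} with $n=2$, $p=5$ and $L=\Q(\sqrt5)$. Both $\Lambda_1$ and $\Lambda_2$ are the sign representation, so $A_1\simeq A_2\simeq E'$. Hence the integral Tate conjecture over $\Q$ fails in codimension two for the product of elliptic curves $E'\times E'\times E\times E$.
\end{example}

\begin{example}
For $n=\ell=3$ we have $d_4=243$, and $\Lambda$ has rank $243$. The maximal real subfield $L$ of $\Q(\mu_{487})$ is cyclic of degree $243$ and totally ramified at the prime $487$. Let $E$ be any elliptic curve over $\Q$ with good reduction at $487$. Then $A=\Lambda^\vee\otimes E$ becomes $E^{243}$ over $L$. By Corollary~\ref{cor:twist}, no abelian variety that is related to $A$ by a $\Q$-isogeny of degree prime to $3$ is a direct factor of a product of Jacobians over $\Q$.
\end{example}

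\begin{example}
In codimension two the conjecture fails at every prime even for products of Jacobians of curves with rational points. Take for $B$ an elliptic curve $E$ in Theorem~\ref{thm:codim2}. By Bertini's theorem \cite{KA} there are smooth geometrically connected curves $C_i\subseteq A_i$ over $k$ containing $A_i[n]$. Let $J_i$ be the Jacobian of $C_i$, with its map to $A_i$. The points $x_i\in A_i[n](K)$ used in the proof of Theorem~\ref{thm:codim2} lift to the points $[x_i]-[0]$ of $J_i(K)$. Applying Proposition~\ref{prop:symbol} to these lifts, the same proof shows that the pullback of $\xi$ has order $n$ in $Z^2_\ell(J_1\times J_2\times E\times E)$.
\end{example}

\end{document}
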